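\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\i{\mathrm{i}}
\def\scrI{{\mathcal I}}
\def\scrM{{\mathcal M}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\def\Dom{\operatorname{Dom}}
\def\Area{\operatorname{Area}}
\def\PSL{\operatorname{PSL}}

\begin{document}

\title[A short proof of the trace formula for a point scatterer]
{A short proof of the trace formula for a point scatterer on a compact hyperbolic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uebersch\"ar's trace formula for a delta potential on a compact hyperbolic surface is proved by integrating the difference of two resolvents along a single line. This difference has rank one, so self-adjointness alone bounds its trace norm, and there are no boundary terms to estimate. A positivity argument shows that the expansion in diffractive orbits converges absolutely as soon as the strip in which the test function is analytic reaches beyond the ground state.
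\end{abstract}

\maketitle

\section{Introduction}

Selberg's trace formula \cite{S} describes the spectrum of a compact hyperbolic surface in terms of closed geodesics. A point scatterer, that is, a delta potential at a point $z_0$, changes this spectrum although it affects almost no classical trajectory. For this reason such potentials have been studied in quantum chaos since the work of \v{S}eba \cite{Sb}. Their spectral theory on compact manifolds goes back to Colin de Verdi\`ere \cite{CdV}, and a semiclassical trace formula in dimension three is due to Hillairet \cite{Hi}. On a compact hyperbolic surface, Uebersch\"ar \cite{U} found an exact formula for the change in the spectrum in terms of geodesic loops based at $z_0$.

The proof in \cite{U} applies the argument principle, on a long rectangle, to a meromorphic function $S$ whose poles and zeros are the old and new eigenvalues. Most of the work goes into the two sides of the rectangle which cross the spectrum. It involves a sequence of spectral gaps, pointwise bounds on eigenfunctions, a polynomial bound on $S$, and a lacunary test function designed to control $\log|S|$ on average. Rudnick and Uebersch\"ar \cite{RU} take the same route on the flat torus. They shorten it by asking the test function to decay with exponent $5+\delta$ instead of $2+\delta$.

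The proof given here needs none of these steps and keeps the exponent $2+\delta$. It also needs no continuation of $S$ across the spectrum, and no discussion of interlacing or multiplicities. It rests on two observations. First, the trace norm of a rank-one operator equals its operator norm. The elementary bound on the resolvent of a self-adjoint operator therefore allows us to take the trace under the integral sign in Cauchy's formula. Second, the series over diffractive orbits has a geometric majorant whose ratio is less than $1$ precisely when $S$ is positive at a certain real point, and this is the case everywhere below the ground state.

The tools are classical. The resolvent formula is Krein's (cf.\ \cite{AK}), and comparing two spectra through the trace of a resolvent difference goes back to \cite{Kr}. For point scatterers, Aissiou, Hillairet and Kokotov \cite[Section 2]{AHK}, following \cite{HK}, identified this trace as a logarithmic derivative and used it to study zeta functions and determinants. Integrating a resolvent difference in trace norm is a familiar device in scattering theory; see \cite{HS} for a recent instance. The form of Cauchy's formula we use appears in Marklof's lectures \cite[Section 5]{Mf}. The final step, the expansion of a logarithm into diffractive orbits, is that of \cite{U}.

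\section{Set Up and Results}

\subsection{Set Up}
Let $\scrM=\Gamma\backslash\HH$, where $\Gamma\subset\PSL(2,\RR)$ is a co-compact lattice, possibly with elliptic elements. Fix $z_0\in\HH$ and use the same symbol for its image in $\scrM$. Let $\scrI$ be the stabiliser of $z_0$ in $\Gamma$, and put
\[
m=|\scrI|,\qquad \Gamma^*=\{\gamma\in\Gamma\mid\gamma\notin\scrI\},\qquad l_\gamma=d(z_0,\gamma z_0).
\]
For $\gamma\in\Gamma^*$ the geodesic segment from $z_0$ to $\gamma z_0$ projects to a loop of length $l_\gamma$, called a diffractive orbit.

For $\alpha\in\RR\cup\{\pm\infty\}$ let $\Delta_\alpha$ be the self-adjoint realisation of the formal operator $\Delta+\alpha(\delta_{z_0},\cdot)\delta_{z_0}$. Its definition is recalled in section \ref{sec:delta}. We list the eigenvalues of $-\Delta$ and $-\Delta_\alpha$ in increasing order, with multiplicity, as
\[
\lambda_j=\tfrac14+\rho_j^2,\qquad \lambda_j^\alpha=\tfrac14+(\rho_j^\alpha)^2,\qquad j\geq0 .
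\]
For $\alpha=0$ the two operators coincide and both sides of the trace formula vanish. We therefore assume $\alpha\neq0$, so that $\alpha^{-1}\in\RR$.

\begin{defn}
For $\sigma,\delta>0$ let $H_{\sigma,\delta}$ consist of the even functions $h$ which are analytic in the strip $|\Im\rho|\leq\sigma$ and satisfy $|h(\rho)|\ll(1+|\Re\rho|)^{-2-\delta}$ throughout it.
\end{defn}

By Cauchy's estimate, $h'$ obeys the same bound in any narrower strip.

\subsection{Results}
Let $\psi$ be the digamma function divided by $2\pi$. With $\gamma_E$ denoting Euler's constant,
\begin{equation}\label{psi}
2\pi\psi(s)=-\gamma_E+\sum_{n=0}^\infty\Big(\frac1{n+1}-\frac1{n+s}\Big).
\end{equation}
The renormalised coupling constant $\beta$ is given by
\begin{equation}\label{beta}
\beta^{-1}=\alpha^{-1}+c_0,
\end{equation}
where $c_0=c_0(\Gamma,z_0)$ is the real number \eqref{c0}. On $(0,\infty)$ the function $\psi$ increases strictly from $-\infty$ to $+\infty$. Hence there is a unique $v_\beta>-\tfrac12$ with $\beta^{-1}+m\psi(\tfrac12+v_\beta)=0$. We write $L_\nu$ for the line $\Im\rho=-\nu$, oriented from left to right.

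\begin{defn}\label{def:g}
Let $h\in H_{\sigma,\delta}$, and let $\nu\geq0$ satisfy $v_\beta<\nu<\sigma$. For integers $k\geq1$ and $t\geq0$ put
\begin{equation}\label{g}
g_{\beta,k}(t)=\frac{(-1)^k}{2\pi\i k}\int_{L_\nu}
\frac{h'(\rho)e^{-\i\rho t}\,d\rho}{(1+m\beta\psi(\frac12+\i\rho))^k}.
\end{equation}
\end{defn}

We shall see in section \ref{sec:S} that $|\rho_0^\alpha|>\max(\tfrac12,v_\beta)$, so such a $\nu$ exists under the hypothesis of the following theorem.

\begin{thm}\label{main}
Suppose $\alpha^{-1}+c_0\neq0$. Let $\sigma>|\rho_0^\alpha|$, $\delta>0$ and $h\in H_{\sigma,\delta}$, and take $\nu$ as in Definition \ref{def:g}. Then
\begin{equation}\label{TF}
\begin{split}
&\sum_{j=0}^\infty\{h(\rho_j^\alpha)-h(\rho_j)\}
=\frac1{2\pi}\int_{L_\nu}h(\rho)\frac{m\beta\psi'(\frac12+\i\rho)}{1+m\beta\psi(\frac12+\i\rho)}\,d\rho\\
&\quad+\sum_{k=1}^\infty\Big(\frac{-\beta}{2\pi\sqrt2}\Big)^k\!\!\sum_{\gamma_1,\dots,\gamma_k\in\Gamma^*}
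\int_{l_{\gamma_1}}^\infty\!\!\cdots\!\int_{l_{\gamma_k}}^\infty
\frac{g_{\beta,k}(t_1+\dots+t_k)\,dt_1\cdots dt_k}{\prod_{n=1}^k\sqrt{\cosh t_n-\cosh l_{\gamma_n}}},
\end{split}
\end{equation}
and all sums and integrals converge absolutely.
\end{thm}

\begin{remark}
This is Theorem 1 of \cite{U}, with its constants corrected. The factor $(-2\pi\sqrt2)^{-k}$, which comes from the Green function, is omitted there, and $c_0$ occurs there with both signs. Appendix \ref{app} compares the two statements.
\end{remark}

\begin{remark}
In \cite{U} it is assumed that $\sigma>\frac12$ and $(\frac12+\sigma)^{1/2}\log(\frac12+\sigma)>C(\Gamma,\alpha,z_0)$ for a sufficiently large constant. Theorem \ref{main} says that one may take $C=s_0^{1/2}\log s_0$, where $s_0=\frac12+|\rho_0^\alpha|$. No smaller constant is possible, since the strip must contain $\rho_0^\alpha$.
\end{remark}

\section{Background}

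We collect the textbook facts that will be used. For sections \ref{sec:lap} and \ref{sec:green} see \cite{Mf} and \cite[Chapters 1, 5 and 11]{Iw}; our signs are those of \cite{Mf}. For section \ref{sec:tr} see \cite[Section VI.6]{RS}.

\subsection{The Laplacian}\label{sec:lap}
Functions on $\scrM$ are $\Gamma$-invariant functions on $\HH$, and $d\mu$ is the hyperbolic area. We let $\Delta$ act in the sense of distributions. On
\[
H^2=\{f\in L^2(\scrM)\mid\Delta f\in L^2(\scrM)\}
\]
the operator $-\Delta$ is self-adjoint and nonnegative, and the elements of $H^2$ are continuous. For $\Re s>1$ the resolvent $R(s)=(\Delta+s(1-s))^{-1}$ exists and is compact. By Weyl's law $\#\{j\mid\lambda_j\leq T\}=O(T)$ as $T\to\infty$.

\subsection{Green functions}\label{sec:green}
Let $\Re s>1$ and $d=d(z,z')$. The Green function of $\HH$ is
\begin{equation}\label{free}
G_s(z,z')=-\frac1{2\pi\sqrt2}\int_d^\infty\frac{e^{-(s-1/2)t}\,dt}{\sqrt{\cosh t-\cosh d}},
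\end{equation}
and as $d\to0$
\begin{equation}\label{asymp}
G_s(z,z')=\frac{\log(d/2)+\gamma_E}{2\pi}+\psi(s)+o(1).
\end{equation}
The integral kernel of $R(s)$ is $\sum_{\gamma\in\Gamma}G_s(z,\gamma z')$. On any compact set of triples $(s,z,z')$ this series converges absolutely and uniformly once its finitely many singular terms are removed. The function $u_s=\sum_{\gamma\in\Gamma}G_s(\cdot,\gamma z_0)$ lies in $L^2(\scrM)$, and for $F\in L^2(\scrM)$
\begin{equation}\label{green}
(\Delta+s(1-s))u_s=\delta_{z_0},\qquad (R(s)F)(z_0)=\int_\scrM u_sF\,d\mu .
\end{equation}

\subsection{Delta potentials}\label{sec:delta}
Let $\tau$ be the root of $\tau(1-\tau)=\i$ with $\Re\tau>1$, and put $w=\Re u_\tau=\frac12(u_\tau+u_{\bar\tau})$. By \eqref{green}, $\Delta w-\delta_{z_0}\in L^2(\scrM)$. The operator $\Delta_\alpha$ is defined by
\begin{equation}\label{dom}
\begin{gathered}
\Dom(\Delta_\alpha)=\{f+cw\mid f\in H^2,\ c\in\CC,\ f(z_0)+\alpha^{-1}c=0\},\\
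\Delta_\alpha(f+cw)=\Delta(f+cw)-c\,\delta_{z_0}.
\end{gathered}
\end{equation}
For finite $\alpha$ we have $-c\,\delta_{z_0}=\alpha f(z_0)\delta_{z_0}$, so the potential acts on the regular part $f$. These are the self-adjoint extensions considered in \cite{CdV,U} (see Appendix \ref{app}).

\subsection{Trace class operators}\label{sec:tr}
The trace class is a Banach space, its norm $\|\cdot\|_1$ dominates the operator norm, and $\Tr$ is a continuous linear functional on it. An operator which is diagonal in an orthonormal basis, with entries $a_j$, is of trace class if and only if $\sum|a_j|<\infty$, and its trace is then $\sum a_j$. The rank-one operator $KF=u\int_\scrM vF\,d\mu$ satisfies
\begin{equation}\label{rankone}
\|K\|_1=\|K\|=\|u\|\,\|v\|,\qquad \Tr K=\int_\scrM uv\,d\mu .
\end{equation}

\section{The spectral function}\label{sec:S}

Let $\Re s,\Re s'>1$, and write $\lambda=s(1-s)$, $\lambda'=s'(1-s')$. By \eqref{green} we have $(\Delta+\lambda')(u_{s'}-u_s)=(\lambda-\lambda')u_s$. Hence $u_{s'}-u_s\in H^2$ and
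\begin{equation}\label{hilbert}
u_{s'}-u_s=(s'-s)(s'+s-1)R(s')u_s .
\end{equation}
In particular $s\mapsto u_s$ is continuous in $L^2(\scrM)$, and $u_s-w\in H^2$. The spectral function is
\begin{equation}\label{S}
S(s)=\alpha^{-1}+(u_s-w)(z_0),\qquad \Re s>1 .
\end{equation}
Evaluating \eqref{hilbert} at $z_0$ by means of \eqref{green}, dividing by $s'-s$ and letting $s'\to s$, we see that $S$ is holomorphic, with
\begin{equation}\label{deriv}
S'(s)=(2s-1)\int_\scrM u_s^2\,d\mu .
\end{equation}

To express $S$ geometrically, put
\begin{equation}\label{PD}
P(s)=\beta^{-1}+m\psi(s),\qquad
D(s)=\frac1{2\pi\sqrt2}\sum_{\gamma\in\Gamma^*}\int_{l_\gamma}^\infty\frac{e^{-(s-1/2)t}\,dt}{\sqrt{\cosh t-\cosh l_\gamma}},
\end{equation}
and let the constant in \eqref{beta} be
\begin{equation}\label{c0}
c_0=\Re\{D(\tau)-m\psi(\tau)\}.
\end{equation}
In the series for $u_s(z)$, apply \eqref{asymp} to the $m$ terms with $\gamma\in\scrI$ and \eqref{free} to the others. As $z\to z_0$ this shows that $u_s(z)$ equals $m\psi(s)-D(s)+o(1)$ plus a real term independent of $s$. That term cancels in $u_s-w$, and so
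\begin{equation}\label{geom}
S(s)=P(s)-D(s).
\end{equation}

\begin{lem}\label{pos}
The function $S$ is real and strictly increasing on $(1,\infty)$, and has a zero $s_0$ there. Moreover, with $x=\Re s$,
\begin{equation}\label{major}
\Re P(s)\geq P(x)\quad(x>0),\qquad |D(s)|\leq D(x)\quad(x>1).
\end{equation}
\end{lem}
\begin{proof}
On $(1,\infty)$ the function $P$ increases strictly to $+\infty$ and $D$ decreases, so $S$ increases strictly to $+\infty$. Taking $F=1$ in \eqref{green} gives $\int_\scrM u_x\,d\mu=1/(x(1-x))$. As $u_x$ is real, \eqref{deriv} and the Cauchy--Schwarz inequality give $S'(x)\gg(x-1)^{-2}$ near $x=1$. Thus $S(x)\to-\infty$ as $x\downarrow1$, and $S$ has a zero.

The first inequality in \eqref{major} follows from \eqref{psi}, because $\Re\frac1{n+s}\leq\frac1{n+x}$. The second is the triangle inequality in \eqref{PD}.
\end{proof}

Put $\sigma_0=s_0-\frac12$. Then $\sigma_0>\frac12$, and $\sigma_0>v_\beta$ because $P(s_0)=D(s_0)>0$. Next we derive Krein's resolvent formula.

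\begin{prop}\label{krein}
If $\Re s>s_0$, then $S(s)\neq0$ and $\Delta_\alpha+s(1-s)$ has the inverse
\begin{equation}\label{res}
R^\alpha(s)F=R(s)F-\frac{u_s}{S(s)}\int_\scrM u_sF\,d\mu .
\end{equation}
The operator $-\Delta_\alpha$ is self-adjoint with compact resolvent. Its lowest eigenvalue is $s_0(1-s_0)$, so that $|\rho_0^\alpha|=\sigma_0$.
\end{prop}
\begin{proof}
Let $\Re s>1$. Since $u_s-w\in H^2$, each element of $H^2\oplus\CC w$ can be written uniquely as $u=f+cu_s$ with $f\in H^2$. In these terms \eqref{dom} reads
\begin{equation}\label{dom2}
f(z_0)+cS(s)=0,\qquad (\Delta_\alpha+\lambda)u=(\Delta+\lambda)f .
\end{equation}
If $\Re s>s_0$, then $\Re S(s)\geq S(\Re s)>0$ by \eqref{geom} and Lemma \ref{pos}. So $(\Delta_\alpha+\lambda)u=F$ has the unique solution $f=R(s)F$, $c=-f(z_0)/S(s)$. By \eqref{green} this is \eqref{res}.

For real $s>s_0$ the operator \eqref{res} is compact and self-adjoint. Hence $-\Delta_\alpha$ is self-adjoint, has compact resolvent, and has no spectrum below $s_0(1-s_0)$. Finally, \eqref{dom2} with $s=s_0$, $f=0$, $c=1$ shows that $u_{s_0}$ is an eigenfunction with this eigenvalue.
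\end{proof}

\section{The trace formula}

Let $h$, $\sigma$ and $\nu$ be as in Theorem \ref{main}, and fix $\kappa$ with $\max(\sigma_0,\nu)<\kappa<\sigma$. In this section $s=\frac12+\i\rho$. Thus $s(1-s)=\frac14+\rho^2$, and on $L_\kappa$ we have $\Re s=\frac12+\kappa>s_0$.

\begin{prop}\label{pre}
The series $\sum_jh(\rho_j)$ and $\sum_jh(\rho_j^\alpha)$ converge absolutely, and
\begin{equation}\label{pretrace}
\sum_{j=0}^\infty\{h(\rho_j^\alpha)-h(\rho_j)\}=\frac1{2\pi}\int_{L_\kappa}h(\rho)\frac{S'(s)}{S(s)}\,d\rho .
\end{equation}
\end{prop}
\begin{proof}
Let $|\Im r|\leq\sigma_0$. Write Cauchy's formula for $h(r)$ in the strip $|\Im\rho|\leq\kappa$, and substitute $\rho\mapsto-\rho$ on the upper edge. Since $h$ is even, we obtain
\begin{equation}\label{cauchy}
h(r)=\frac1{2\pi\i}\int_{L_\kappa}h(\rho)\frac{2\rho}{\rho^2-r^2}\,d\rho .
\end{equation}
On $L_\kappa$ the kernel satisfies
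\begin{equation}\label{kernel}
\Big|\frac{2\rho}{\rho^2-r^2}\Big|=\Big|\frac1{\rho-r}+\frac1{\rho+r}\Big|\leq\frac2{\kappa-\sigma_0}.
\end{equation}
By Proposition \ref{krein} we may take for $r$ any of the numbers $\rho_j$, $\rho_j^\alpha$.

In an orthonormal eigenbasis of $\Delta$, the operator $2\rho R(s)$ is diagonal with entries $2\rho/(\rho^2-\rho_j^2)$. The same holds for $2\rho R^\alpha(s)$, with $\Delta_\alpha$ and $\rho_j^\alpha$ in place of $\Delta$ and $\rho_j$. By \eqref{kernel} both operators have norm at most $2/(\kappa-\sigma_0)$ on $L_\kappa$. Therefore
\[
B=\frac1{2\pi\i}\int_{L_\kappa}h(\rho)\,2\rho R(s)\,d\rho,\qquad
B^\alpha=\frac1{2\pi\i}\int_{L_\kappa}h(\rho)\,2\rho R^\alpha(s)\,d\rho
\]
converge in operator norm. By \eqref{cauchy} they are diagonal in the respective bases, with entries $h(\rho_j)$ and $h(\rho_j^\alpha)$.

According to \eqref{res}, the operator $K(\rho)=2\rho(R^\alpha(s)-R(s))$ has rank one. It is continuous in $\rho$ for the trace norm, because $u_s$ is continuous in $L^2(\scrM)$. From \eqref{rankone}, \eqref{deriv} and $2s-1=2\i\rho$ we get
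\[
\|K(\rho)\|_1=\|K(\rho)\|\leq\frac4{\kappa-\sigma_0},\qquad
\Tr K(\rho)=-\frac{2\rho}{S(s)}\int_\scrM u_s^2\,d\mu=\i\,\frac{S'(s)}{S(s)} .
\]
So the integral $B^\alpha-B=\frac1{2\pi\i}\int_{L_\kappa}h(\rho)K(\rho)\,d\rho$ converges in trace norm, and its trace is the right side of \eqref{pretrace}. By Weyl's law $\sum_j|h(\rho_j)|<\infty$, so $B$ is of trace class. Hence so is $B^\alpha$, and $\Tr B^\alpha-\Tr B$ is the left side of \eqref{pretrace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=\frac12+\kappa$. By Lemma \ref{pos} we have $P(x)-D(x)=S(x)>0$, and on $L_\kappa$
\[
\Big|\frac{D(s)}{P(s)}\Big|\leq q:=\frac{D(x)}{P(x)}<1 .
\]
Thus $\log(1-D/P)=-\sum_{k\geq1}(D/P)^k/k$ converges uniformly on $L_\kappa$ and is bounded there. Insert $S=P\cdot(1-D/P)$ in \eqref{pretrace} and integrate the contribution of the second factor by parts. The right side of \eqref{pretrace} becomes
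\begin{equation}\label{expand}
\frac1{2\pi}\int_{L_\kappa}h(\rho)\frac{m\psi'(s)}{P(s)}\,d\rho
+\sum_{k=1}^\infty\frac1{2\pi\i k}\int_{L_\kappa}h'(\rho)\frac{D(s)^k}{P(s)^k}\,d\rho .
\end{equation}
By \eqref{PD},
\[
D(s)^k=\frac1{(2\pi\sqrt2)^k}\sum_{\gamma_1,\dots,\gamma_k\in\Gamma^*}
\int_{l_{\gamma_1}}^\infty\!\!\cdots\!\int_{l_{\gamma_k}}^\infty
\frac{e^{-\i\rho(t_1+\dots+t_k)}\,dt_1\cdots dt_k}{\prod_{n=1}^k\sqrt{\cosh t_n-\cosh l_{\gamma_n}}},
\]
and replacing the integrand by its modulus turns this into $D(x)^k$. After this substitution the series in \eqref{expand}, with absolute values inside all sums and integrals, is therefore at most
\[
\frac1{2\pi}\int_{L_\kappa}|h'(\rho)|\,|d\rho|\;\sum_{k=1}^\infty\frac{q^k}k<\infty .
\]
By Fubini's theorem we may integrate over $\rho$ first, and the result converges absolutely. With $t=t_1+\dots+t_k$, the inner integral is
\begin{equation}\label{inner}
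\frac1{2\pi\i k}\int_{L_\kappa}\frac{h'(\rho)e^{-\i\rho t}}{P(s)^k}\,d\rho .
\end{equation}

In the strip between $L_\kappa$ and $L_\nu$ we have $|P(s)|\geq P(\frac12+\nu)>0$ by \eqref{major}, $|\psi'(s)|\leq\psi'(\frac12)$ by \eqref{psi}, and $|e^{-\i\rho t}|\leq1$. The decay of $h$ and $h'$ thus allows us to replace $L_\kappa$ by $L_\nu$ in the first term of \eqref{expand} and in \eqref{inner}. Since $1/P=\beta/(1+m\beta\psi)$, the former becomes the first term on the right of \eqref{TF}, and the latter becomes $(-\beta)^kg_{\beta,k}(t)$. This proves \eqref{TF}.
\end{proof}

\appendix
\section{Comparison of normalisations}\label{app}

This appendix is not needed for the proof. It matches Theorem \ref{main} with the statement in the arXiv version of \cite{U}.

\subsection*{The operator}
In \cite{U} the extensions are labelled by a phase $\varphi\in(-\pi,\pi)$. The domain is spanned by $u_\tau+e^{\i\varphi}u_{\bar\tau}$ and the minimal closed domain $\{f\in H^2\mid f(z_0)=0\}$. Now
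\[
u_\tau+e^{\i\varphi}u_{\bar\tau}=(1+e^{\i\varphi})\big(w+\tan(\varphi/2)\Im u_\tau\big),
\]
and \eqref{hilbert} shows that $\Im u_\tau\in H^2$ and $(\Im u_\tau)(z_0)=-\|u_\tau\|^2$. This domain is therefore \eqref{dom} with $\alpha^{-1}=\|u_\tau\|^2\tan(\varphi/2)$, and the two families of operators coincide. With our labelling, \eqref{S} is exactly the function $S_{\alpha,z_0}$ through which $\alpha$ enters the proof in \cite{U}. (The relation between $\alpha$ and $\varphi$ displayed there differs from this one by a constant factor.)

\subsection*{The constant $c_0$}
Section 4 of \cite{U} defines $c_0$ as the negative of \eqref{c0} and obtains $\beta=\alpha/(1-c_0\alpha)$, whereas Theorem 1 there has $\beta=\alpha/(1+c_0\alpha)$. Our sign is the one which makes the latter correct. We do not need to know whether $c_0\neq0$. Indeed, the proof also covers the excluded case $\beta^{-1}=0$ if \eqref{TF} is written in terms of $1/P$.

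\subsection*{The line of integration}
The choice of $\nu$ is that of \cite{U}, with the provisos made explicit that $L_\nu$ lies in the strip and avoids $-\i v_\beta$. One may also take $\nu=\sigma$, reading \eqref{g} as an improper integral: integrate by parts before moving the line.

\subsection*{The factor $(-2\pi\sqrt2)^{-k}$}
In \cite{U} the prefactor of \eqref{free} is lost when that formula is substituted into the analogue of \eqref{expand}. The formula printed there thus has $\beta^k$ in place of $(-\beta/(2\pi\sqrt2))^k$, which amounts to replacing $D$ by $-2\pi\sqrt2\,D$.

The two versions cannot both hold. To see this, consider
\[
\Phi=\log(1-D/P)-\log(1+2\pi\sqrt2\,D/P),
\]
which is holomorphic and bounded in a right half-plane. If both held, then for large $\kappa$ we would have $\int_{L_\kappa}h(\rho)\Phi'(\frac12+\i\rho)\,d\rho=0$ for $h(\rho)=(\rho^2+a^2)^{-1}-(\rho^2+b^2)^{-1}$ and all $a,b>\kappa$. Closing the contour downwards shows that $\Phi'(\frac12+a)/a$ is independent of $a$. This is impossible, because for large real $x$ the function $\Phi(x)$ is negative and tends to $0$.

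\begin{thebibliography}{99}

\bibitem{AHK} T. Aissiou, L. Hillairet and A. Kokotov, \emph{Determinant of pseudo-laplacians}, arXiv:1202.4027.

\bibitem{AK} S. Albeverio and P. Kurasov, \emph{Singular Perturbations of Differential Operators}, London Math. Soc. Lecture Note Ser. 271, Cambridge University Press, 2000.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens. I}, Ann. Inst. Fourier \textbf{32} (1982), 275--286.

\bibitem{Hi} L. Hillairet, \emph{Formule de trace semi-classique sur une vari\'et\'e de dimension 3 avec un potentiel de Dirac}, Comm. Partial Differential Equations \textbf{27} (2002).

\bibitem{HK} L. Hillairet and A. Kokotov, \emph{Krein formula and $S$-matrix for Euclidean surfaces with conical singularities}, J. Geom. Anal. \textbf{23} (2013).

\bibitem{HS} A. Hofmann and A. Strohmaier, \emph{Relative trace formulas for obstacle scattering with Neumann and transmission boundary conditions}, arXiv:2605.21201.

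\bibitem{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

\bibitem{Kr} M. G. Krein, \emph{On the trace formula in perturbation theory}, Mat. Sbornik \textbf{33} (1953), 597--626.

\bibitem{Mf} J. Marklof, \emph{Selberg's trace formula: an introduction}, arXiv:math/0407288.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised ed., Academic Press, 1980.

\bibitem{RU} Z. Rudnick and H. Uebersch\"ar, \emph{On the eigenvalue spacing distribution for a point scatterer on the flat torus}, Ann. Henri Poincar\'e \textbf{15} (2014); arXiv:1208.5920.

\bibitem{Sb} P. \v{S}eba, \emph{Wave chaos in singular quantum billiard}, Phys. Rev. Lett. \textbf{64} (1990), 1855--1858.

\bibitem{S} A. Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. \textbf{20} (1956), 47--87.

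\bibitem{U} H. Uebersch\"ar, \emph{The trace formula for a point scatterer on a compact hyperbolic surface}, J. Math. Phys. \textbf{53} (2012); arXiv:1109.4329.

\end{thebibliography}

\end{document}
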